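\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\PPd}{\check{\PP}}
\newcommand{\calo}{{\mathcal O}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\tR}{\widetilde R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{example}[defn]{Example}
\newtheorem{sit}[defn]{}
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}

\begin{document}
\title[Dual Branch Curves]{Abelian Surfaces of Type $(1,3)$ with Projectively Dual Branch Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

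\begin{abstract}
A polarization of type $(1,3)$ presents an abelian surface as a sextuple plane, branched along a curve of degree $18$. We prove that the dual curve, which is the discriminant of the linear system, is the branch curve of a second abelian surface of the same type. This holds whenever the surface contains no elliptic curve of degree at most two, and it explains the symmetry of the Pl\"ucker characters found by Lange and Sernesi. The tacnodes left possible by their theorem never occur. We also show that the branch curve determines the polarized surface, and that for a very general surface it is not self-dual.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section*{Introduction}
The smallest polarization that can map a complex abelian surface $A$ finitely onto the plane is a line bundle $L$ of type $(1,3)$. The map has degree six, and two plane curves come with it: the {\em branch curve\/} $B$, and the {\em discriminant\/} or {\em Severi curve\/} $V\subset |L|$ of singular members, which is projectively dual to $B$.

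Branch curves of special surfaces were described by Birkenhake--Lange \cite{BL1} and Casnati \cite{Cas}. For general $(A,L)$, H.~Lange and E.~Sernesi \cite{LS} proved by degeneration that $B$ is irreducible of degree $18$, with $72$ cusps, $72$ flexes, $36$ bitangents, and $36$ nodes or tacnodes, a tacnode counting as two nodes. Their theorem leaves open whether tacnodes occur. It also gives $B$ and $V$ the same Pl\"ucker characters, and so raises a second question: is $V$ a branch curve of the same kind, perhaps even projectively equivalent to $B$?

We answer both questions. Assuming only that $A$ contains no elliptic curve of degree at most two, we show that
\begin{itemize}
\item there is a canonically associated surface $(A',L')$ of type $(1,3)$ whose branch curve is $V$ and whose discriminant is $B$,
\item the conormal curve of $B$ is smooth, so that neither $B$ nor $V$ has a tacnode, and
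\item either curve determines $(A,L)$, so that $B$ is self-dual exactly when $(A',L')$ is isomorphic to $(A,L)$.
\end{itemize}
For very general $(A,L)$ the two surfaces are not even isogenous, and $B$ is then not self-dual. The duality also shows that the fundamental group of the complement of $B$ maps onto a Zariski dense subgroup of $\Sp_4$.

The two surfaces are complementary subvarieties in the Jacobian of a hyperelliptic curve of genus four. The existence of such a curve on a general surface of type $(1,3)$ is due to Bor\'owka--Sankaran \cite{BS}; we find it as a quotient of the ramification curve. On $A\times A'$, Riemann's theta function becomes a bilinear expression in the sections of $L$ and $L'$, a decomposition that O.~Debarre \cite{Deb} used to construct singular theta divisors. We read that expression as the incidence relation between points and lines in the plane. The theta divisor of our Jacobian is singular along a curve, and that curve traces out $B$ in the plane and $V$ in the dual plane.

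Section 1 collects what we need on branch curves and complementary subvarieties. Section 2 proves the duality inside a hyperelliptic Jacobian, and Section 3 shows that every surface as above lies in such a Jacobian, which gives the main result. Section 4 treats the singularities of $B$ and its complement. In Section 5 we recover the surface from its branch curve and discuss self-duality.

\section{Background on Polarizations and Branch Curves}
We work over the complex numbers and refer to \cite{BL2} for the general theory. A polarization is a line bundle up to translation. The degree of a curve on $(A,L)$ is its intersection number with $L$.

\begin{sit}\label{sit:heis}
Let $(A,L)$ be of type $(1,3)$, with alternating form $e$ on $H_1(A,\ZZ)$. The group $K=K(L)\cong(\ZZ/3)^2$ of translations preserving $L$ is the quotient of the $e$--dual lattice by $H_1(A,\ZZ)$. The theta group, a central extension of $K$, acts irreducibly on the three-dimensional space $H^0(L)$. Up to a sign convention, the commutator of lifts of $u,v\in K$ is the scalar $\exp(2\pi i\,e(u,v))$; see \cite[Ch.~6]{BL2}. In particular, $K$ acts faithfully on $|L|$.
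\end{sit}

\begin{defn}
A surface $(A,L)$ of type $(1,3)$ is {\em non-special\/} if it contains no elliptic curve of degree $1$ or $2$.
\end{defn}

The non-special surfaces are parametrized by the complement $U$ of a locally finite union of Humbert surfaces in the Siegel space $\HH_2$. Thus $U$ is open, dense and connected.

\begin{sit}\label{sit:branch}
If $(A,L)$ is non-special, then $|L|$ has no base points \cite[10.1]{BL2}. A basis of sections defines a finite morphism
\[
\vp=(\theta_0:\theta_1:\theta_2)\colon A\longrightarrow\PP^2
\]
of degree six. It is equivariant for $K$ and identifies $|L|$ with the dual plane $\PPd^2$. The {\em ramification divisor\/} $R\in|3L|$ is given, in linear coordinates on $A$, by the determinant
\[
W=\det\bigl(\theta_i,\ \partial_1\theta_i,\ \partial_2\theta_i\bigr)_{i=0,1,2}\,.
\]
A point $x$ lies on $R$ if and only if some member of $|L|$ is singular at $x$. We put $B=\vp(R)$ and write $V\subset\PPd^2$ for the set of singular members.
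\end{sit}

\begin{lemma}\label{lem:gauss}
Suppose that $R$ is smooth. For each $x\in R$ there is exactly one line $\ell_x$ whose preimage is singular at $x$. The differential $d\vp_x$ has rank one, its image is the tangent space of $\ell_x$, and $x\mapsto\ell_x$ is the Gauss map of $\vp|_R$. In particular, $V$ is the dual of $B$.
\end{lemma}

\begin{proof}
If $d\vp_x=0$, then $W$ vanishes to order at least two at $x$. So the rank is one along $R$. The preimage of a line through $\vp(x)$ is singular at $x$ exactly when the line is tangent to the image of $d\vp_x$. At a general point, $\vp|_R$ is an immersion, and there $\ell_x$ is its tangent line. The assertion at the other points follows by continuity.
\end{proof}

We next compare a curve on an abelian surface with its Jacobian. If $e$ is a nondegenerate alternating form on $H_1(S,\QQ)$, we write $e^{-1}\in\bigwedge^2H_1(S,\QQ)=H_2(S,\QQ)$ for the inverse form.

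\begin{lemma}\label{lem:lattice}
Let $\Gamma$ be a smooth projective curve with Jacobian $J$, and let $a\colon J\to S$ be a surjection onto an abelian surface with connected kernel $A'$. Let $A\subset J$ be the subvariety complementary to $A'$, with induced form $e$ of type $(d_1,d_2)$. Use the isogeny $\pi=a|_A$ to identify the rational homology of $A$ and $S$.
\begin{enumerate}
\item The lattices $H_1(S,\ZZ)$ and $H_1(A,\ZZ)$ are dual with respect to $e$.
\item The class $a_*[\Gamma]$ equals $e^{-1}$, and its square is $2d_1d_2$.
\item If the type is $(1,3)$, then $\pi^*(e^{-1})$ is three times the polarization of $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $a_*$ is the orthogonal projection from $H_1(J,\QQ)$ to $H_1(A,\QQ)$, and it maps $H_1(J,\ZZ)$ onto $H_1(S,\ZZ)$. As $H_1(A,\ZZ)$ is primitive in a unimodular lattice, (1) follows. The class of $\Gamma$ in $J$ is the inverse of the intersection form, so it projects to $e^{-1}$.

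Choose a symplectic basis of $H_1(A,\ZZ)$ with $e(u_i,v_i)=d_i$. The vectors $u_i/d_i$, $v_i/d_i$ form a basis of $H_1(S,\ZZ)$, and $e^{-1}=\sum d_i\,(u_i/d_i)\wedge(v_i/d_i)$ has square $2d_1d_2$. In case (3) the degree of $\pi$ is nine, so $\pi^*(e^{-1})=9e^{-1}$, while the polarization has homology class $3u_1\wedge v_1+u_2\wedge v_2=3e^{-1}$.
\end{proof}

\section{Dual Curves in Hyperelliptic Jacobians}

\begin{defn}
A {\em hyperelliptic triple\/} $(\Gamma,A,A')$ consists of a smooth hyperelliptic curve $\Gamma$ of genus four and complementary abelian surfaces $A,A'$ in its Jacobian $J$, on which the induced polarizations have type $(1,3)$.
\end{defn}

\begin{sit}
Fix such a triple. Embed $\Gamma$ in $J$ by means of a Weierstrass point, and let $\Theta=\Gamma+\Gamma+\Gamma$ be the theta divisor. Denote the restrictions of $\calo(\Theta)$ by $L$ and $L'$. By \cite[12.1]{BL2}, complementary surfaces in $J$ always have the same type, $A\cap A'=K(L)=K(L')=K$, and the addition map
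\[
\mu\colon A\times A'\longrightarrow J
\]
is an isogeny with $\mu^*\calo(\Theta)\cong L\boxtimes L'$. Let $\theta\in H^0(L)\otimes H^0(L')$ be an equation of $\mu^*\Theta$. Objects attached to $(A',L')$ will carry a prime.
\end{sit}

\begin{lemma}\label{lem:theta}
For a hyperelliptic triple the following hold.
\begin{enumerate}
\item Both $(A,L)$ and $(A',L')$ are non-special.
\item There are bases of $H^0(L)$ and $H^0(L')$ in which
\begin{equation}\label{eq:theta}
\theta(x,x')=\theta_0(x)\theta'_0(x')+\theta_1(x)\theta'_1(x')+\theta_2(x)\theta'_2(x')\,.
\end{equation}
\item The singular locus of $\Theta$ is $\Gamma$, and at each of its points the tangent cone is a quadric of rank three.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An elliptic curve of degree $d$ in $J$ gives, by dualizing its inclusion, a map of degree $d$ from $\Gamma$ to an elliptic curve. Clearly $d\neq1$. If $d=2$, the Castelnuovo--Severi inequality, applied to this map and the hyperelliptic one, bounds the genus by three.

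(2) The divisor of $\theta$ is invariant under translation by $(k,-k)$ for $k\in K$. Hence the span of the sections $\theta(\cdot,x')$ is invariant under the theta group, and so equals $H^0(L)$. The tensor $\theta$ therefore has rank three.

(3) By the Riemann--Kempf theorem \cite[VI.1--2]{ACGH}, the singular points correspond to the divisor classes $D$ of degree three with $h^0(D)=2$. These are the classes $g^1_2+p$, and they form the curve $\Gamma\subset J$. The tangent cone is given by $\det(s_it_j)$, for bases $s_i$ of $H^0(D)$ and $t_j$ of $H^0(K_\Gamma-D)$. Here $K_\Gamma-D=g^1_2+\bar p$, with $\bar p$ the conjugate point. Thus $s_it_j=hz_iz_j$, where $z_0,z_1$ is a basis of $H^0(g^1_2)$ and $h$ has divisor $p+\bar p$. The determinant is $\omega_0\omega_2-\omega_1^2$ in the three independent differentials $hz_0^2$, $hz_0z_1$, $hz_1^2$.
\end{proof}

We use \eqref{eq:theta} to regard $\vp'=(\theta'_0:\theta'_1:\theta'_2)$ as a map to the dual plane $\PPd^2=|L|$. Then $x+x'\in\Theta$ means that the point $\vp(x)$ lies on the line $\vp'(x')$. Set
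\[
\tR=\mu^{-1}(\Gamma)\subset A\times A'.
\]
As $\mu$ is \'etale, $\tR$ is the singular locus of $\{\theta=0\}$. Separating the derivatives along the two factors, we obtain
\begin{equation}\label{eq:sing}
(x,x')\in\tR\quad\Longleftrightarrow\quad
\begin{cases}
\{\theta(\cdot,x')=0\}\subset A\text{ is singular at }x,\text{ and}\\
\{\theta(x,\cdot)=0\}\subset A'\text{ is singular at }x'.
\end{cases}
\end{equation}

\begin{theorem}\label{thm:triple}
For a hyperelliptic triple, $\tR$ is a smooth connected curve of genus $28$, and the two projections map it isomorphically onto the ramification divisors $R$ and $R'$. One has $\Gamma\cong R/K$, and
\[
\ell_x=\vp'(x'),\qquad \ell'_{x'}=\vp(x)\qquad\text{for all }(x,x')\in\tR.
\]
Consequently $V=B'$ and $V'=B$, and the curves $B$ and $B'$ are dual to each other.
\end{theorem}

\begin{proof}
Let $S=J/A'=A/K$. By \ref{lem:lattice}, the direct image of $\Gamma$ in $S$ has square $6$. This number is squarefree, so $\Gamma$ maps birationally onto its image, which then has arithmetic genus four. Hence $\Gamma\to S$ is an embedding.

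The map $(x,x')\mapsto(x,x+x')$ identifies $A\times A'$ with $A\times_SJ$. Therefore $\tR$ projects isomorphically onto $\pi^{-1}(\Gamma)\subset A$. This smooth curve has class $3L$ by \ref{lem:lattice}, so it is connected of genus $28$. By \eqref{eq:sing} it is contained in $R$. The divisor $R$ has the same class, and so $R=\pi^{-1}(\Gamma)$.

The curve $\{\theta(\cdot,x')=0\}$ is the preimage under $\vp$ of the line $\vp'(x')$. Thus \eqref{eq:sing} and \ref{lem:gauss} give $\ell_x=\vp'(x')$. The same arguments apply with $A$ and $A'$ exchanged, and the last assertion follows from \ref{lem:gauss}.
\end{proof}

\section{The Hyperelliptic Curve of an Abelian Surface}
We now start from a single surface and construct its triple. The first step identifies the curves studied in \cite{BS} under an explicit hypothesis.

\begin{lemma}\label{lem:ten}
Let $\Gamma$ be a symmetric effective divisor on an abelian surface $S$, with $\Gamma^2=6$ and with odd multiplicity at ten points of $S[2]$. If every elliptic curve $E\subset S$ satisfies $\Gamma\cdot E\geq3$, then $\Gamma$ is a smooth hyperelliptic curve of genus four.
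\end{lemma}

\begin{proof}
Suppose that $\Gamma=D_1+D_2$ with both summands effective and nonzero. Their squares are even and nonnegative. If both were positive, the Hodge index theorem would give $\Gamma^2\geq8$. So we may assume that $D_1^2=0$. Then $D_1$ is a sum of $k$ translates of an elliptic curve, and $D_1\cdot D_2=\Gamma\cdot D_1\geq3k$. From $6=2D_1\cdot D_2+D_2^2$ we get $k=1$ and $D_2^2=0$. By symmetry, $D_2$ too is a translate of an elliptic curve. But two such curves contain at most eight points of $S[2]$.

Thus $\Gamma$ is integral, of arithmetic genus four. At each of the ten points, some branch is preserved by $-1$, since the multiplicity is odd. The induced involution of the normalization therefore has at least ten fixed points. By Hurwitz's formula, the normalization has genus four and the quotient is rational.
\end{proof}

\begin{prop}\label{prop:exist}
Every non-special surface $(A,L)$ is the first surface of a hyperelliptic triple $(\Gamma,A,A')$, which is unique up to isomorphism.
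\end{prop}

\begin{proof}
Choose $L$ symmetric, and let $\pi\colon A\to S=A/K$ be the quotient. The divisor $R$ is $K$--invariant and symmetric. Hence $R=\pi^*\Gamma$ for a symmetric divisor $\Gamma$ with $\Gamma^2=54/9=6$. We check the remaining hypotheses of \ref{lem:ten}.

Lift $-1$ to an involution of $L$. It does not act as a scalar on $H^0(L)$, because it conjugates the action of $k\in K$ on $|L|$ into that of $-k$. After a change of sign, its eigenvalues are $1,1,-1$. Let $\epsilon_x=\pm1$ be its action on the fibre at $x\in A[2]$. The holomorphic Lefschetz formula reads $\frac14\sum\epsilon_x=1$, so $\epsilon_x=1$ at ten points. In linear coordinates $z$ centred at such a point, and in an invariant local frame of $L$, two of the three eigensections are even and one is odd. It follows that $W(-z)=-W(z)$. Since $\pi$ is \'etale and bijective on two-torsion, $\Gamma$ has odd multiplicity at ten points of $S[2]$.

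Next suppose that $E\subset S$ is an elliptic curve with $d=\Gamma\cdot E\leq2$. Let $F\subset S$ be the complementary elliptic curve, and let $F_A\subset A$ be the elliptic curve over $F$. The alternating form of $\Gamma$ is $3e$, and $H_1(A,\ZZ)$ is the $e$--dual of $H_1(S,\ZZ)$. Away from the prime $3$ these lattices coincide and are unimodular, so the prime-to-$3$ part of $L\cdot F_A$ is $d$. At $3$ we have an orthogonal sum
\[
H_1(S,\ZZ_3)=H_1(E,\ZZ_3)\oplus H_1(F,\ZZ_3),
\]
because $3e$ is unimodular on the first summand. As $3e$ has type $(1,3)$, the form $e$ is unimodular on the second summand, which therefore equals $H_1(F_A,\ZZ_3)$. Hence $L\cdot F_A=d$, contrary to our assumption.

So $\Gamma$ is smooth and hyperelliptic of genus four. By the Lefschetz theorem, $H_1(\Gamma,\ZZ)$ maps onto $H_1(S,\ZZ)$, and the kernel $A'$ of $J\to S$ is connected. Let $A_0$ be its complement, with form $e_0$. By \ref{lem:lattice} we have $[\Gamma]=e_0^{-1}$. The computation in \ref{lem:lattice}(3), together with $\pi^*\Gamma\in|3L|$, gives $[\Gamma]=e^{-1}$. Thus $e_0=e$. The lattices of $A_0$ and $A$ are then both dual to $H_1(S,\ZZ)$, so $A_0\cong A$ as polarized surfaces.

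For uniqueness, note that by \ref{thm:triple} any triple has $\Gamma=R/K\subset A/K$, with $A'$ the kernel of $J\to A/K$.
\end{proof}

Combining this with \ref{lem:theta} and \ref{thm:triple} gives the main result.

\begin{theorem}\label{thm:main}
Let $(A,L)$ be a non-special abelian surface of type $(1,3)$. Its ramification curve $R$ is smooth, and $\Gamma=R/K$ is hyperelliptic of genus four. The kernel $A'$ of $J(\Gamma)\to A/K$, with the induced polarization $L'$, is again non-special of type $(1,3)$.

The target planes of $\vp$ and $\vp'$ are dual to each other in such a way that the discriminant of $|L|$ is the branch curve of $(A',L')$, and the discriminant of $|L'|$ is the branch curve of $(A,L)$. The assignment $(A,L)\mapsto(A',L')$ is an involution on isomorphism classes.\qed
\end{theorem}

\begin{sit}\label{sit:family}
The divisor $R$, its quotient, and the kernel $A'$ can all be formed in the universal family over $U$. The involution is therefore holomorphic. On the universal cover $\widetilde U$ of $U$, the two surfaces have holomorphic period maps $\tau,\tau'\colon\widetilde U\to\HH_2$.
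\end{sit}

\section{The Singularities and the Complement of the Branch Curve}
{\em In this section and the next, $(A,L)$ is non-special, and $R$ and $R'$ are identified with $\tR$.}

\begin{theorem}\label{thm:conormal}
The map $(\vp,\vp')\colon\tR\to\PP^2\times\PPd^2$ is a closed embedding onto the conormal curve of $B$. The curves $B$ and $V$ are irreducible of degree $18$ with normalization $\tR$. On either curve, distinct branches through a point have distinct tangents.
\end{theorem}

\begin{proof}
The image is the conormal curve by \ref{lem:gauss} and \ref{thm:triple}. Suppose that $(x,x')$ and $(y,y')$ in $\tR$ have the same image. Then $\theta(\cdot,y')$ is proportional to $\theta(\cdot,x')$, so its divisor is singular at $x$. Likewise $\theta(x,\cdot)$ is proportional to $\theta(y,\cdot)$, so its divisor is singular at $y'$. By \eqref{eq:sing}, the mixed pair $(x,y')$ lies on $\tR$. Both projections of $\tR$ are injective, so $y'=x'$ and $x=y$.

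Now let $(v,v')$ span the tangent space of $\tR$ at $(x,x')$. Both $v$ and $v'$ are nonzero. Let $Q$ be the Hessian of $\theta$ at this point. It has rank three by \ref{lem:theta}, and its kernel is spanned by $(v,v')$, since $d\theta$ vanishes along $\tR$. Suppose that $d\vp(v)=0$ and $d\vp'(v')=0$. The first equation says that $\partial_v\theta_i(x)=c\,\theta_i(x)$ for a constant $c$ and all $i$. Hence, for every tangent vector $u'$ of $A'$,
\[
Q\bigl((v,0),(0,u')\bigr)=\sum_i\partial_v\theta_i(x)\,\partial_{u'}\theta'_i(x')=c\,\partial_{u'}\theta(x,x')=0.
\]
In the same way $Q((0,v'),(u,0))=0$ for every $u$, and subtracting this from $Q((v,v'),(u,0))=0$ gives $Q((v,0),(u,0))=0$. So $(v,0)$ also lies in the kernel of $Q$, a contradiction. The map is thus an embedding.

Over a smooth point of $B$ the conormal curve has a single point. Therefore $R\to B$ is birational, and $\deg B=L\cdot R=18$. The statement on tangents is the injectivity just proved. By symmetry, all of this applies to $V=B'$.
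\end{proof}

\begin{cor}
For general $(A,L)$, each of $B$ and $V$ has $72$ ordinary cusps, $36$ ordinary nodes, and no other singularities.
\end{cor}

\begin{proof}
By the main theorem of \cite{LS}, the singularities of the general $B$ are $72$ cusps, $n$ nodes and $t$ tacnodes, with $n+2t=36$. Theorem \ref{thm:conormal} gives $t=0$. The statement for $V=B'$ follows, as $(A',L')$ is general along with $(A,L)$ by \ref{sit:family}.
\end{proof}

Being a discriminant, $B$ has a family of smooth curves over its complement.

\begin{cor}
The group $\pi_1(\PP^2\setminus B)$ has a representation in $\Sp_4(\QQ)$ with Zariski dense image. In particular, it is not virtually solvable.
\end{cor}

\begin{proof}
The complement of $B=V'$ parametrizes the smooth members $D$ of $|L'|$, which have genus four. The monodromy acts on $N=\ker\bigl(H_1(D,\QQ)\to H_1(A',\QQ)\bigr)$. This is the homology of an abelian surface in $J(D)$, so it is symplectic of dimension four.

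A general singular member has exactly one singular point, by \ref{thm:conormal}. That point is a node, because $\vp'$ is a simple fold there and the corresponding line is simply tangent to $B'$. A general line in $\PP^2$ is therefore a Lefschetz pencil on $A'$. Its vanishing cycles span $N$, and their transvections are conjugate under the monodromy because $B$ is irreducible. An invariant subspace of $N$ is thus either orthogonal to all vanishing cycles or contains them all, so $N$ is irreducible. A Lie subalgebra of $\mathfrak{sp}(N)$ that acts irreducibly and is generated by logarithms of transvections is all of $\mathfrak{sp}(N)$, by \cite[5.11]{Del}. This gives the density.
\end{proof}

\section{Recovering the Surface from its Branch Curve}
Kulikov \cite{Kul} showed that a generic cover of the plane is determined by its branch curve, of degree $2d$ and genus $g$ with $c$ cusps, once the degree of the cover exceeds $4(3d+g-1)/\bigl(2(3d+g-1)-c\bigr)$. For $(d,g,c)=(9,28,72)$ this bound is exactly six, so the criterion does not apply here. Among abelian surfaces we can argue directly, with no genericity assumption on the cover.

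\begin{lemma}\label{lem:K}
The plane curve $B$ determines the group $K$ of automorphisms of its normalization $R$.
\end{lemma}

\begin{proof}
Let $H$ and $H'$ be the pullbacks to $R$ of the hyperplane classes of $\PP^2$ and $\PPd^2$. They depend only on $B$. The relative tangent bundle of the incidence variety over $\PPd^2$ is $\calo(2,-1)$. So, by \ref{lem:gauss}, the differential of $\vp$ is a surjection
\[
T_0A\otimes\calo_R\longrightarrow\calo_R(2H-H').
\]
It defines a map $\gamma\colon R\to\PP^1$, $x\mapsto\ker d\vp_x$, of degree $36-18=18$. This map is $K$--invariant, so it factors through the hyperelliptic map of $\Gamma$. Consequently
\[
H^0(R,2H-H')=\bigoplus_\eta H^0(\Gamma,g^1_2\otimes\eta),
\]
where $\eta$ runs through the nine three-torsion line bundles that define the cover $R\to\Gamma$. If $\eta$ is nontrivial and $g^1_2\otimes\eta\cong\calo(p+q)$, then $\eta\cong\calo(p-\bar q)$ with $p\neq\bar q$. The relation $3p\sim3\bar q$ then gives a map of degree three to $\PP^1$, which a hyperelliptic curve of genus four does not admit.

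Thus $\gamma$ is given by the complete linear system $|2H-H'|$. Its group of deck transformations has order dividing $18$, and $K$ is its only subgroup of order nine.
\end{proof}

\begin{theorem}\label{thm:torelli}
Two non-special surfaces of type $(1,3)$ with projectively equivalent branch curves, or with projectively equivalent discriminants, are isomorphic as polarized surfaces.
\end{theorem}

\begin{proof}
By biduality it suffices to treat two surfaces $A_1,A_2$ with the same branch curve. By \ref{lem:K} they give the same cover $R\to\Gamma$, so both lie in the same Jacobian $J$. The group $K$ acts on the plane in the same way for both, since $B$ determines that action.

Let $\Lambda=H_1(\Gamma,\ZZ)$, with intersection form $\langle\ ,\ \rangle$, and let $\chi\colon\Lambda\to K$ be the monodromy of the cover. Let $\ve_j\in\End(J)\otimes\QQ$ be the orthogonal projection onto $A_j$. Then $\chi(\lambda)$ acts on $R\subset A_j$ as translation by $\ve_j\lambda$. By \ref{sit:heis}, the commutator of linear lifts of $\chi(\lambda)$ and $\chi(\nu)$ determines $\langle\ve_j\lambda,\ve_j\nu\rangle=\langle\ve_j\lambda,\nu\rangle$ modulo $\ZZ$. This commutator does not depend on $j$. As $\Lambda$ is unimodular, $\delta=\ve_1-\ve_2$ lies in $\End(J)$.

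On the tangent space of $J$, the map $\delta$ is a difference of two orthogonal projections for a positive definite Hermitian form. It is therefore diagonalizable with eigenvalues in $[-1,1]$. On $\Lambda$ its characteristic polynomial has integer coefficients, so the product of its nonzero roots is a nonzero integer, and each of them is $\pm1$. Hence $\delta^2$ is a symmetric idempotent in $\End(J)$. A Jacobian is not a product of principally polarized varieties, so $\delta^2$ is $0$ or $1$.

If $\delta^2=1$, then the eigenspaces $\operatorname{im}\ve_1\cap\ker\ve_2$ and $\operatorname{im}\ve_2\cap\ker\ve_1$ span the tangent space, so $\ve_2=1-\ve_1$. Then $2\ve_1=1+\delta$ is integral. So is $3\ve_1$, as $A_1$ has type $(1,3)$. This makes $\ve_1$ a nontrivial symmetric idempotent in $\End(J)$, which is again impossible. Thus $\delta=0$ and $A_1=A_2$.
\end{proof}

It remains to compare $A$ with $A'$. The following curve provides a degeneration in which only one of them stays an abelian surface.

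\begin{example}\label{ex:deg}
Let $f$ be a cubic polynomial with distinct nonzero roots, and let $C$ be the genus two curve $y^2=f(x^2)$, embedded in its Jacobian $S_0$ by means of a Weierstrass point. The double cover from $C$ to the elliptic curve $y^2=f(s)$ extends to a map from $S_0$ with connected fibres. Let $E$ be the fibre over the point at infinity. It is a symmetric translate of an elliptic curve, so it contains four points of $S_0[2]$. It meets $C$ transversally in the two points at infinity, which are not Weierstrass points.

Thus $\Gamma_0=C+E$ is symmetric, satisfies $\Gamma_0^2=6$, and has multiplicity one at $6+4$ points of $S_0[2]$. It is a stable curve of genus four whose dual graph contains a cycle.
\end{example}

\begin{prop}\label{prop:noniso}
For very general $(A,L)$, the surfaces $A$ and $A'$ are not isogenous.
\end{prop}

\begin{proof}
If $A$ has Picard number one, an isogeny $A\to A'$ respects the polarizations up to a multiple. In the notation of \ref{sit:family}, we then have $\tau'=g\tau$ for some $g\in\GSp_4^+(\QQ)$. Each of these countably many equations defines an analytic subset of the connected manifold $\widetilde U$. It suffices to show that none holds identically.

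Suppose that one does. Then along any path in $U$ converging in $\HH_2$, the periods of both $A$ and $A'$ converge. The lattice of $J$ is a fixed overlattice of the sum of their lattices, so the periods of $J$ converge in $\HH_4$.

Deform the surface $S_0$ of \ref{ex:deg} together with the symmetric line bundle $\calo(\Gamma_0)$. The spaces of sections form a vector bundle with an involution, so the eigensection defining $\Gamma_0$ extends. We obtain symmetric divisors $\Gamma_t\subset S_t$, still of odd multiplicity at ten two-torsion points. Let $t$ approach $0$ along a path on which $S_t$ is non-special for $t\neq0$. By \ref{lem:ten} and \ref{lem:lattice}, the curves $\Gamma_t$ belong to hyperelliptic triples with $J(\Gamma_t)/A'_t=S_t$. The lattice of $A_t$ is a fixed sublattice of that of $S_t$, so the periods of $A_t$ converge. The periods of $J(\Gamma_t)$ do not, since the stable limit $\Gamma_0$ is not of compact type. This is a contradiction.
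\end{proof}

\begin{cor}
The branch curve of a non-special surface $(A,L)$ is projectively equivalent to its dual if and only if $(A',L')\cong(A,L)$. For very general $(A,L)$ it is not.
\end{cor}

\begin{proof}
The dual of $B$ is $B'$ by \ref{thm:main}. Apply \ref{thm:torelli} and \ref{prop:noniso}.
\end{proof}

\begin{remark}
By \ref{prop:noniso}, the surface $A'$ is in general not the dual abelian surface of $A$. On this point our conclusion differs from the description of the complementary subvariety in \cite{BS}. None of the proofs above relies on that paper.
\end{remark}

\end{document}
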